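# Localization without equilibrium in the one dimensional trap model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long time participation ratios $Y_k^{dyn}$ of the one dimensional trap model in its glass phase, $0<\mu=T/T_g<1$. Simulations have long indicated that they differ from the equilibrium values $Y_k^{eq}$. Our central result is a proof that $Y_k^{dyn}<Y_k^{eq}$ for every such $\mu$ and every integer $k\ge2$. We also prove that the ratio of the two lies between $1/(k+1)$ and $10/(k+1)$. This fixes the decay $Y_k^{dyn}\asymp k^{-1-\mu}$ and excludes any description by effective temperatures. At the glass transition we compute the amplitudes of all the $Y_k^{dyn}$ exactly. In particular $Y_2^{dyn}\sim(2G/\pi)(1-\mu)$, where $G$ is Catalan's constant, whereas the conjectured amplitude was $2/3$. Finally, we show that in the scaling limit the fractions of time spent by one particle in the different traps have exactly the equilibrium participation ratios. This yields a sum rule for the aging function.

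PACS numbers: 75.10.Nr, 05.20.-y, 02.50.-r

## I. Introduction

An aging system is often pictured as being in equilibrium within the part of phase space that it has had time to explore. Trap models [1,2] are simple enough for this picture to be tested. The one dimensional model is the most favourable case, because the walker returns to each visited site a diverging number of times.

Sub-diffusion in this model has been understood for a long time [3]. Its scaling limit was constructed by Fontes, Isopi and Newman [4]. They proved that the probability $Y_2$ for two independent particles to share a site has a limit strictly between 0 and 1. Aging and sub-aging were then analysed in [5], and the average diffusion front in [6].

Bertin and Bouchaud [7] asked whether this localization is that of a partial equilibrium. Their simulations gave participation ratios below the equilibrium ones, and incompatible with an effective temperature. They conjectured that $Y_k^{dyn}$ vanishes linearly at $T_g$. By treating the two half lines as separately equilibrated, they also proposed the approximation $Y_k^{dyn}\approx 2Y_k^{eq}/(k+1)$. Monthus [8] obtained the zero temperature value $2/(k+1)$, and its first correction in $\mu$, by real space renormalization. Two-site localization was proved by Muirhead [9] for slowly varying tails, which correspond to $\mu=0$. Croydon and Muirhead [10] determined the almost sure extremes in time of the largest weight. Flegel and Sokolov [11] returned to $Y_2$ numerically, and noted that the data tend to fall below the approximation of [7]. To our knowledge, the inequality between dynamical and equilibrium localization has not been proved at any positive temperature, and the amplitude at $T_g$ has remained unknown.

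In this paper we settle both questions. In Section II we express $Y_k^{dyn}$ in terms of a single trap added to the random landscape. In Section III we prove the strict inequality throughout the glass phase. Section IV gives two-sided bounds and the exact behaviour at both ends of that phase. Section V deals with time averages and aging. The technical calculations are collected in three appendices. We rely on the convergence theorem of [4] and on standard properties of diffusions and Poisson processes, and we make no approximation.

## II. The one dimensional trap model. Scaling limit

### A. Definition of the model

The sites $i\in\mathbb Z$ carry independent mean trapping times $\tau_i$, with $\mathrm{Prob}(\tau_i>u)=u^{-\mu}$ for $u\ge1$. We always take $0<\mu<1$. A particle starts at the origin and jumps from $i$ to each neighbour at rate $1/(2\tau_i)$. Let $P_i(t)$ be its probability of being at $i$ in a given sample, and let $\langle\cdots\rangle$ denote the disorder average. The participation ratios are

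$$Y_k(t)=\Big\langle\sum_iP_i(t)^k\Big\rangle .\tag{1}$$

For the Boltzmann weights of a large finite system, the same quantity tends to [7,12]

$$Y_k^{eq}=\frac{\Gamma(k-\mu)}{\Gamma(k)\,\Gamma(1-\mu)} .\tag{2}$$

The value is unchanged if the Boltzmann weights are multiplied by a slowly varying form factor [7]. Equation (2) is therefore the prediction of partial equilibrium. Throughout, we write

$$\beta=\frac{\mu}{1+\mu},\qquad \kappa=\Gamma(1+\mu).$$

### B. The continuum limit

Let $\rho=\sum_iv_i\delta_{x_i}$, where the points $(x_i,v_i)$ form a Poisson process of intensity $dx\,n(dv)$, with

$$n(dv)=\frac{\mu}{\Gamma(1-\mu)}\,\frac{dv}{v^{1+\mu}},\qquad \int n(dv)\,(1-e^{-\lambda v})=\lambda^\mu .\tag{3}$$

Let $Z_t$ be the diffusion with generator $\frac{d}{d\rho}\frac{d}{dx}$, and $\mathbb P_x$ its law in a given sample when $Z_0=x$. For $t>0$ the law of $Z_t$ is carried by the atoms $x_i$. Our normalizations differ from those of [4] only by the unit of time.

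We use the following result of [4] (Theorem 2.1 and its corollaries, with the coupling of Section 3). The rescaled lattice landscapes can be coupled to $\rho$ so that, almost surely,

$$\sum_if(P_i(t))\ \longrightarrow\ \sum_if\big(\mathbb P_0(Z_1=x_i)\big)\qquad(t\to\infty)$$

for every bounded continuous $f$ vanishing near 0. Weights smaller than $\delta$ contribute at most $\delta^{k-1}$ to (1). Hence, for real $k>1$,

$$Y_k^{dyn}\equiv\lim_{t\to\infty}Y_k(t)=\Big\langle\sum_i\mathbb P_0(Z_t=x_i)^k\Big\rangle .\tag{4}$$

The right hand side does not depend on $t>0$, because the model is invariant in law under $x\to cx$, $v\to c^{1/\mu}v$, $t\to c^{1/\beta}t$. We set $Y_1^{dyn}=1$. The theorem of [4] holds for any regularly varying tail of index $\mu$, and so do our results.

### C. The landscape seen from one trap

Fix $\rho$ and add an atom of mass $v$ at the origin. Let $T_0$ be the hitting time of the origin, and define

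$$H(x,t)=\mathbb P_x(T_0\le t),\qquad u_s(x)=\int_0^\infty e^{-st}H(x,dt),\qquad m_\pm(s)=\mp u_s'(0\pm).$$

These quantities do not depend on $v$. We put $m=m_++m_-$. The following facts are standard [13].

On each half line, $u_s$ is the solution of $du_s'=s\,u_s\,d\rho$ that equals 1 at the origin and decreases away from it. It is therefore convex there. The slopes $m_\pm(s)$ are positive and increase with $s$. They are independent and have the same law. The probabilities $P_v(x,t)=\mathbb P_x(Z_t=0)$ and $Q_v(t)=P_v(0,t)$ satisfy

$$P_v(x,t)=\int_0^tH(x,dr)\,Q_v(t-r),\qquad \hat Q_v(s)=\frac{v}{sv+m(s)},\tag{5}$$

where a hat denotes the Laplace transform in time. Since the generator is self-adjoint in $L^2(\rho+v\delta_0)$, there is a probability measure $\sigma$ on $[0,\infty)$ such that

$$Q_v(t)=\int e^{-\lambda t}\,\sigma(d\lambda).\tag{6}$$

In particular, $Q_v$ is decreasing and log-convex.

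By the Mecke formula [14], the average of a sum over the points of a Poisson process is the integral over one added point. Translating that point to the origin, we obtain, for every $t>0$ and $k\ge1$,

$$Y_k^{dyn}=\Big\langle\int dx\int n(dv)\,P_v(x,t)^k\Big\rangle .\tag{7}$$

We are free to average the right hand side over $t$ with any probability density. The equilibrium value will appear through the beta integral

$$\int n(dv)\Big(\frac{v}{v+w}\Big)^k=\kappa\,Y_k^{eq}\,w^{-\mu}.\tag{8}$$

Finally, let $I_k(s)=\int_{\mathbb R}u_s(x)^k\,dx$, and let $I_k^+(s)$ be the contribution of $x>0$. We omit the argument $s$ when it equals 1. By scale invariance, $m_\pm(s)$ has the law of $s^\beta m_\pm$, and $I_k(s)$ has the law of $s^{-\beta}I_k$. Taking $k=1$ in (7) and averaging with the density $e^{-t}$ gives the normalization

$$\kappa\,\langle m^{-\mu}I_1\rangle=1 .\tag{9}$$

## III. Localization is weaker than in equilibrium

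### A. The main inequality

Our central result is the following. **For every $0<\mu<1$ and every integer $k\ge2$,**

$$\boxed{\ \frac{Y_k^{dyn}}{Y_k^{eq}}\ \le\ U_k\equiv\frac{2}{k\,(3+\mu)^{\beta}}\,\frac{\Gamma(k)\,\Gamma(1-\beta)}{\Gamma(k-\beta)}\ <\ 1 .\ }\tag{10}$$

The difficulty is that the $k$-th power of a probability at fixed time involves the landscape at $k$ different complex Laplace variables. We first bound it using only two real ones. We then show that their joint law is not needed.

### B. Reduction to real Laplace variables

By (5), $e^{-t}P_v(x,t)$ is the convolution of $e^{-t}Q_v(t)$ with a positive measure of mass $u_1(x)$. Minkowski's inequality gives

$$B(x,v)\equiv k\int_0^\infty e^{-kt}P_v(x,t)^k\,dt\ \le\ u_1(x)^k\;k\int_0^\infty e^{-kt}Q_v(t)^k\,dt .\tag{11}$$

By log-convexity, $Q_v(r_1)\cdots Q_v(r_k)\ge Q_v(r/k)^k$, where $r=r_1+\dots+r_k$. Therefore

$$\hat Q_v(s)^k\ \ge\ \int_0^\infty e^{-sr}\,\frac{r^{k-1}}{(k-1)!}\,Q_v(r/k)^k\,dr .$$

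We multiply by $(k-1)(s-1)^{k-2}$ and integrate over $s>1$. The right hand side becomes $\int_0^\infty e^{-r}Q_v(r/k)^kdr$, which is the last factor in (11). Thus

$$B(x,v)\ \le\ D(x,v)\equiv u_1(x)^k\int_1^\infty\omega_k(s)\Big(\frac{v}{v+m(s)/s}\Big)^kds .\tag{12}$$

Here $\omega_k(s)=(k-1)(s-1)^{k-2}s^{-k}$ is a probability density on $s>1$, with moments

$$\int_1^\infty\omega_k(s)\,s^\gamma\,ds=\frac{\Gamma(k)\,\Gamma(1-\gamma)}{\Gamma(k-\gamma)}\qquad(\gamma<1).\tag{13}$$

According to (7), the averaged integral of $B$ is $Y_k^{dyn}$. Using (8), we arrive at

$$Y_k^{dyn}\ \le\ \Big\langle\int dx\int n(dv)\,D\Big\rangle=Y_k^{eq}\int_1^\infty\omega_k(s)\,s^\mu\;\kappa\big\langle m(s)^{-\mu}I_k\big\rangle\,ds .\tag{14}$$

### C. Average over the disorder

Two properties of the random landscape are needed. The first is a pair of exact moments, computed in Appendix A:

$$\kappa\,\langle m_+^{-1-\mu}\rangle=1,\qquad \kappa\,\langle m^{-1-\mu}\rangle=\frac1{3+\mu}.\tag{15}$$

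The second compares the range of $u_1$ with its initial slope. It follows from translation invariance and is proved in Appendix B:

$$\big\langle(k\,I_k^+)^p\big\rangle\le\big\langle m_+^{-p}\big\rangle\qquad(k,p>0).\tag{16}$$

Take $p=1+\mu=1/(1-\beta)$. By (15), (16) and the triangle inequality,

$$\langle I_k^{\,p}\rangle^{1/p}\le\frac2k\,\kappa^{-(1-\beta)} .$$

We now apply Hölder's inequality with exponents $1/\beta$ and $p$, noting that $\mu/\beta=1+\mu$. With (15) and scale invariance, the powers of $\kappa$ cancel and we find

$$\kappa\,\big\langle m(s)^{-\mu}I_k(s')\big\rangle\ \le\ \frac{2}{k\,(3+\mu)^\beta}\;s^{-\mu\beta}\,s'^{-\beta}\qquad(s,s'>0).\tag{17}$$

Insert this in (14) with $s'=1$. Since $\mu-\mu\beta=\beta$, Eq. (13) gives

$$Y_k^{dyn}\le\Big\langle\int dx\int n(dv)\,D\Big\rangle\le U_k\,Y_k^{eq}.\tag{18}$$

It remains to show that $U_k<1$. For $k=2$ we have $U_2=(1+\mu)(3+\mu)^{-\beta}$, so that

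$$-(1+\mu)\ln U_2=g(\mu)\equiv\mu\ln(3+\mu)-(1+\mu)\ln(1+\mu).$$

The function $g$ vanishes at $\mu=0$ and at $\mu=1$, and

$$g''(\mu)=\frac{\mu-3}{(3+\mu)^2(1+\mu)}<0 .$$

Hence $g>0$ on $(0,1)$, and $U_2<1$. For higher $k$,

$$\frac{U_{k+1}}{U_k}=\frac{k^2}{(k+1)(k-\beta)}<1,$$

because $\beta<1/2$. This completes the proof of (10). It also shows that $U_k<8/9$ for all $k\ge3$.

## IV. The dynamical distribution of weights

### A. Two-sided bounds

Let $Y_k^*=2Y_k^{eq}/(k+1)$ be the approximation of Bertin and Bouchaud. We show that it is correct to within absolute constants. **For every $0<\mu<1$ and every real $k>1$,**

$$\boxed{\ \frac{1}{k+1}<\frac{\ell(\mu)}{k+1}\ \le\ \frac{Y_k^{dyn}}{Y_k^{eq}}\ \le\ \frac{4\sqrt{2e}}{k+1}<\frac{10}{k+1},\ }\tag{19}$$

where

$$\ell(\mu)=\kappa\Big\langle m^{-\mu}\Big(\frac1{m_+}+\frac1{m_-}\Big)\Big\rangle=\frac{2\,\Gamma(1+\beta)\,\Gamma(2-2\beta)}{\Gamma(2-\beta)}-\mu .\tag{20}$$

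The closed form is derived in Appendix A. Since $1/m_++1/m_-\ge4/m$, Eq. (15) gives $\ell(\mu)\ge4/(3+\mu)>1$.

For the lower bound, average (7) with the density $e^{-t}$ and apply Jensen's inequality. With (5) and (8), this gives

$$Y_k^{dyn}\ge\Big\langle\int dx\int n(dv)\,\hat P_v(x,1)^k\Big\rangle=Y_k^{eq}\,\kappa\langle m^{-\mu}I_k\rangle .$$

By convexity, $u_1(x)\ge(1-m_\pm|x|)_+$ on the corresponding half line. Hence $I_k\ge(1/m_++1/m_-)/(k+1)$, and the lower bound follows.

For the upper bound we use an elementary inequality, proved in Appendix B. If $f\ge0$ is convex and nonincreasing on $[0,\infty)$, with $f(0)=1$, then

$$\int_0^\infty f^k\,dx\le\frac{2}{k+1}\int_0^\infty f\,dx\qquad(k\ge1).\tag{21}$$

The function $H(\cdot,1)$ has these properties on each half line, as we also check there. Moreover $H(x,1)\le e^su_s(x)$ for every $s>0$. Minkowski's inequality on the time interval $[0,1]$ therefore gives

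$$\int dx\int_0^1P_v(x,t)^kdt\le\int dx\,H(x,1)^k\int_0^1Q_v(t)^kdt\le\frac{2e^s}{k+1}\,I_1(s)\int_0^1Q_v(t)^kdt .$$

From (6) and $e^{-\lambda t}\le1/(1+\lambda t)$, we have

$$Q_v(t)\le t^{-1}\hat Q_v(1/t)=\frac{v}{v+t\,m(1/t)} .$$

Equations (7), (8) and (17) now yield

$$\frac{Y_k^{dyn}}{Y_k^{eq}}\le\frac{2e^s}{k+1}\int_0^1t^{-\mu}\,\kappa\big\langle m(1/t)^{-\mu}I_1(s)\big\rangle\,dt\le\frac{4\,U_2}{k+1}\,e^ss^{-\beta}.$$

We choose $s=\beta$. Since $(e/\beta)^\beta\le\sqrt{2e}$ and $U_2<1$, this proves (19).

### B. Absence of an effective temperature

At fixed $\mu$, Eqs. (2) and (19) give

$$Y_k^{dyn}\asymp k^{-1-\mu}\qquad(k\ge1),\tag{22}$$

where $\asymp$ means that the ratio stays between two positive constants. By contrast, an equilibrium state at any reduced temperature $\tilde\mu<1$ satisfies

$$Y_k^{eq}(\tilde\mu)=(1-\tilde\mu)\prod_{j=2}^{k-1}\Big(1-\frac{\tilde\mu}{j}\Big)\ \ge\ \frac{Y_2^{eq}(\tilde\mu)}{k-1}.$$

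This inequality is trivially true for $\tilde\mu\ge1$, where both sides vanish, and it is preserved by averaging over $\tilde\mu$. It is violated by (22). Neither an effective temperature nor a mixture of temperatures can therefore reproduce the dynamical weights.

Let $\varphi_{dyn}$ be the distribution of the weight of the trap in which the particle is found, so that $Y_k^{dyn}=\int P^{k-1}\varphi_{dyn}(dP)$. Equation (22) determines its upper edge:

$$\varphi_{dyn}\big([1-\epsilon,1]\big)\asymp\epsilon^{1+\mu}\qquad(0<\epsilon\le1/2).\tag{23}$$

In equilibrium the exponent is $\mu$. To prove (23), call its left hand side $W$. The upper bound follows from $(1-\epsilon)^kW\le Y_k^{dyn}$ with $k=1/\epsilon$. For the lower bound we use

$$Y_{2k}^{dyn}\le W+e^{-k\epsilon}\,Y_k^{dyn}$$

with $k=A/\epsilon$. By (22), the last term is at most $Y_{2k}^{dyn}/2$ when the constant $A$ is large enough.

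### C. The limit $\mu\to0$

Replace $m(s)$ by the smaller quantity $m(1)$ in (14). By (13), the integral over $s$ then equals $1/Y_k^{eq}$, so that $Y_k^{dyn}\le\kappa\langle m^{-\mu}I_k\rangle$. Equation (21) gives $I_k\le2I_1/(k+1)$. Using (9) and (19), we find for all $\mu$ and all integers $k\ge2$

$$\frac{\ell(\mu)\,Y_k^{eq}}{k+1}\ \le\ Y_k^{dyn}\ \le\ \frac2{k+1}.\tag{24}$$

Since $\ell(\mu)=2+O(\mu)$, it follows that $Y_k^{dyn}=2/(k+1)+O(\mu)$. This confirms the value predicted in [7,8], and shows that it is never exceeded at positive temperature.

### D. The limit $\mu\to1$

The bounds (19) already prove that $Y_k^{dyn}$ vanishes linearly at $T_g$. The amplitude can be obtained exactly. As $\mu\to1$, the measure $\rho$ approaches Lebesgue measure, and traps of finite mass have a density of order $1-\mu$. The problem then reduces to Brownian motion with a single sticky point. We justify this reduction in Appendix C, where we prove that **for every integer $k\ge2$,**

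$$\boxed{\ \lim_{\mu\to1}\frac{Y_k^{dyn}}{1-\mu}=c_k\equiv\sqrt{\frac\pi k}\int_0^\infty\mathrm{erf}(\sqrt k\,z)\,\big[e^{z^2}\mathrm{erfc}(z)\big]^k\,dz .\ }\tag{25}$$

For $k=2$ the integral has a closed form:

$$c_2=\frac{2G}{\pi}=0.583\ldots,\qquad G=\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^2}.\tag{26}$$

Equilibrium would give $c_2=1$, and $Y_2^*$ would give $2/3$. Thus $Y_2^{dyn}/Y_2^*\to3G/\pi=0.874\ldots$, and the half line formula is not exact. The deviation has the sign noticed in [11].

### E. Discussion

The bound $U_2$ is not sharp. It tends to 1 at both ends of the glass phase, while the true ratio $Y_2^{dyn}/Y_2^{eq}$ tends to $2/3$ and to $2G/\pi$. These two limits, together with the continuity of $U_2$ and the bound $U_k<8/9$ for $k\ge3$, show that the gap is nevertheless uniform:

$$\sup_{0<\mu<1}\ \sup_{k=2,3,\dots}\ \frac{Y_k^{dyn}}{Y_k^{eq}}<1 .$$

The proofs also explain why $Y_k^*$ works well. Equation (8) shows that the integral over the depth of a trap produces the equilibrium factor $Y_k^{eq}$. To hold almost all the weight, however, the trap must also lie close to the starting point. This second condition costs the factor of order $1/k$ in (19), and it has no counterpart in equilibrium.

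## V. Time averages and aging

Let $f_i(t)$ be the fraction of the interval $[0,t]$ that one trajectory of $Z$ spends at $x_i$. Let $\overline Y_k$ be the average of $\sum_if_i(t)^k$ over trajectories and disorder. It does not depend on $t$. Bertin and Bouchaud observed numerically that the corresponding lattice quantity takes the equilibrium value. For the limit process, we show that

$$\overline Y_k=Y_k^{eq}\qquad(k\ge1).\tag{27}$$

This identity is in the spirit of those of Pitman and Yor [15] for stable subordinators observed at a fixed level.

Stop the trajectory at an independent exponential time of mean 1. By scale invariance, the sum of the $k$-th powers of the occupation times has average $\Gamma(k+1)\overline Y_k$. We compute this average a second time with the Mecke formula. Starting from $x$, the added trap is reached before the stopping time with probability $u_1(x)$. If it is reached, the Markov property implies that the total time spent there is exponentially distributed, with mean $\hat Q_v(1)$. Hence, by (8) and (9),

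$$\overline Y_k=\Big\langle\int dx\int n(dv)\,u_1(x)\,\hat Q_v(1)^k\Big\rangle=Y_k^{eq}\,\kappa\langle m^{-\mu}I_1\rangle=Y_k^{eq}.$$

Together, (10) and (27) prove that time averages and ensemble averages have different statistics at every temperature below $T_g$.

The case $k=2$ constrains the aging function $\mathcal C(\theta)=\langle\mathbb P_0(Z_{\theta t}=Z_t)\rangle$, $0<\theta<1$. Indeed, $\sum_if_i^2$ is the probability that the trajectory occupies the same trap at two times drawn uniformly from $[0,t]$. The ratio of the earlier time to the later one is uniform on $[0,1]$. Therefore

$$\int_0^1\mathcal C(\theta)\,d\theta=1-\mu .\tag{28}$$

## VI. Conclusion

We have proved that the one dimensional trap model never reaches partial equilibrium in its glass phase. All integer participation ratios of order $k\ge2$ are strictly smaller than their equilibrium values, by a factor of order $1/k$ uniformly in temperature. No choice of effective temperatures accounts for them. Their amplitudes at the glass transition are given exactly by (25), and the equilibrium values are recovered if one follows a single trajectory in time.

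We have not obtained a closed form for $Y_k^{dyn}$ at intermediate $\mu$. It also remains open whether $Y_k^{dyn}\le Y_k^*$ at all temperatures. For $k=2$, this inequality holds near $T_g$ by (26).

## Appendix A: The law of $m_+$

We use the Riccati method of Frisch and Lloyd [16]. Distributions of this kind go back to the study of the dual random barrier problem [3]. We include the derivation for completeness.

Let $\psi$ be a positive decreasing solution of $d\psi'=\psi\,d\rho$ on the whole line, and let

$$M(x)=-\psi'(x+)/\psi(x).$$

The process $M$ is stationary, $M(x)$ depends only on the atoms to the right of $x$, and $M(0)=m_+$. It satisfies $dM=M^2dx-d\rho$. For $x<0$ and $\lambda>0$, it follows that

$$e^{-\lambda M(x)}-e^{-\lambda M(0)}=\int_x^0\lambda M^2e^{-\lambda M}dy+\sum_{x<x_i\le0}e^{-\lambda M(x_i)}\big(e^{-\lambda v_i}-1\big).$$

The left hand side has zero average. Averaging the right hand side with the Mecke formula and (3), we find that $F(\lambda)=\langle e^{-\lambda m_+}\rangle$ obeys

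$$F''(\lambda)=\lambda^{\mu-1}F(\lambda).\tag{A1}$$

With $a=1/(1+\mu)=1-\beta$, the bounded solution with $F(0)=1$ is

$$F(\lambda)=\frac{2a^a}{\Gamma(a)}\sqrt\lambda\;K_a\big(2a\lambda^{1/(2a)}\big).\tag{A2}$$

Both $F$ and $F'$ are bounded near 0 and decay faster than any power, which justifies the integrations by parts below. The small argument expansion and the Mellin transform of the Bessel function $K_a$ give

$$\langle m_+\rangle=-F'(0)=a^{2a}\,\frac{\Gamma(1-a)}{\Gamma(1+a)},\qquad \langle m_+^{-1}\rangle=\int_0^\infty F=a^{1-2a}\,\Gamma(2a).\tag{A3}$$

For a positive random variable $X$, one has $\kappa\langle X^{-1-\mu}\rangle=\int_0^\infty\lambda^\mu\langle e^{-\lambda X}\rangle d\lambda$. Hence

$$\kappa\langle m_+^{-1-\mu}\rangle=\int_0^\infty\lambda F''\,d\lambda=1 .$$

Since $m_+$ and $m_-$ are independent, $N\equiv\kappa\langle m^{-1-\mu}\rangle=\int_0^\infty\lambda^\mu F^2d\lambda$. Using (A1) twice, we obtain

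$$N=\int_0^\infty\lambda FF''\,d\lambda=\frac12-\int_0^\infty\lambda F'^2\,d\lambda,$$

$$\int_0^\infty\lambda F'^2\,d\lambda=-\int_0^\infty\lambda^2F'F''\,d\lambda=-\int_0^\infty\lambda^{1+\mu}FF'\,d\lambda=\frac{1+\mu}{2}\,N .$$

Thus $N=1/(3+\mu)$, which proves (15).

Finally, put $\Phi(\lambda)=\int_\lambda^\infty F=\langle e^{-\lambda m_+}/m_+\rangle$. Then

$$\kappa\Big\langle\frac{m^{-\mu}}{m_+}\Big\rangle=\mu\int_0^\infty\lambda^{\mu-1}F\,\Phi\,d\lambda=\mu\int_0^\infty F''\Phi\,d\lambda=\mu\Big(\langle m_+\rangle\langle m_+^{-1}\rangle-\frac12\Big).$$

Multiplying by 2 and inserting (A3) gives (20).

## Appendix B: Two integral inequalities

### Proof of Eq. (16)

We keep the notation of Appendix A. Since $(\ln\psi)'=-M$, we have

$$\int_0^\infty kM(y)\Big(\frac{\psi(y)}{\psi(0)}\Big)^kdy\le1,\qquad\int_0^\infty kM(-y)\Big(\frac{\psi(0)}{\psi(-y)}\Big)^kdy\le1 .\tag{B1}$$

The quantity $X=kI_k^+$ is the integral of $1/M(y)$ against the first of these two sub-probability densities. By Jensen's inequality,

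$$X^{p+1}\le\int_0^\infty kM(y)^{-p}\Big(\frac{\psi(y)}{\psi(0)}\Big)^kdy .$$

Multiply by $M(0)$ and average. For each $y$, shift the origin to $y$, as in the mass transport principle. By stationarity and the second inequality in (B1),

$$\langle m_+X^{p+1}\rangle\le\Big\langle M(0)^{-p}\int_0^\infty kM(-y)\Big(\frac{\psi(0)}{\psi(-y)}\Big)^kdy\Big\rangle\le\langle m_+^{-p}\rangle .$$

Hölder's inequality then gives

$$\langle X^p\rangle\le\langle m_+X^{p+1}\rangle^{\frac p{p+1}}\,\langle m_+^{-p}\rangle^{\frac1{p+1}}\le\langle m_+^{-p}\rangle .$$

All the integrands are nonnegative, so no prior integrability is needed.

### Proof of Eq. (21)

We may assume that $d=2\int_0^\infty f$ is finite and positive. The function $f_0(x)=(1-x/d)_+$ has the same integral as $f$. The difference $f-f_0$ is convex on $[0,d]$, vanishes at 0, and is nonnegative for $x\ge d$. There is therefore a point $x_0$ such that $f\le f_0$ before $x_0$ and $f\ge f_0$ after it. Since $f$ is nonincreasing,

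$$\int(f^k-f_0^k)\le k\int f^{k-1}(f-f_0)\le k\,f(x_0)^{k-1}\int(f-f_0)=0 .$$

As $\int f_0^k=d/(k+1)$, this is (21).

We applied (21) to $H(\cdot,t)$. This function decreases away from the origin because the paths are continuous. To see that it is convex, take $0\le x_1<x<x_2$, and let $S$ be the exit time from $(x_1,x_2)$. The strong Markov property gives

$$H(x,t)=\mathbb E_x\big[H(Z_S,t-S)\,;\,S\le t\big]\le\mathbb E_x\big[H(Z_S,t)\big].$$

The right hand side is the linear interpolation between $H(x_1,t)$ and $H(x_2,t)$, because $Z$ is a time-changed Brownian motion. The negative half line is treated in the same way.

## Appendix C: Calculation of the critical amplitudes

### Convergence of the integrand

As $\mu\to1$, Eqs. (A2) and (A3) give $F(\lambda)\to e^{-\lambda}$ and $\langle m_+\rangle\to1$. Hence $\langle|m_+-1|\rangle\to0$. For $x>0$ we have $-\ln u_1(x)=\int_0^xM(y)\,dy$, with $M$ stationary. Using symmetry and scale invariance, we conclude that, in probability,

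$$m(s)\to2\sqrt s,\qquad u_s(x)\to e^{-\sqrt s\,|x|}.\tag{C1}$$

Take any sequence $\mu\to1$, and realize the landscapes on one probability space. Along a subsequence, (C1) holds almost surely for all rational $s>0$ and $x$. By monotonicity it then holds for all $s>0$ and $x$. It suffices to identify the limit along such subsequences.

By the continuity theorem for Laplace transforms, $H(x,dr)$ converges weakly to the Brownian hitting law, which has no atoms for $x\ne0$. The monotone functions $Q_v$ converge locally uniformly to the continuous function with Laplace transform $v/(sv+2\sqrt s)$. By (5), $P_v(x,t)$ therefore converges to the function $P_v^c(x,t)$ with Laplace transform

$$\frac{e^{-\sqrt s|x|}}{\sqrt s\,(\sqrt s+h)}=\int_0^\infty e^{-hy}\,\frac{e^{-\sqrt s(|x|+y)}}{\sqrt s}\,dy,\qquad h=\frac2v .$$

Inverting the transform,

$$P_v^c(x,t)=\frac1{\sqrt{\pi t}}\int_0^\infty e^{-hy-(|x|+y)^2/4t}\,dy .\tag{C2}$$

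It follows that $B$ and $D$, defined in (11) and (12), converge almost everywhere to the corresponding quantities $B^c$ and $D^c$. In addition, the density of $n(dv)/(1-\mu)$ converges pointwise to $v^{-2}$.

### Exchange of the limit and the integrals

The estimate (18) of the integral of $D$ becomes exact at $\mu=1$. Indeed, (C1) and (13) give

$$\int dx\int\frac{dv}{v^2}\,D^c=\frac2k\int_1^\infty\omega_k(s)\,\frac{\sqrt s}{2(k-1)}\,ds=\frac{\Gamma(k)\,\Gamma(\frac12)}{k(k-1)\,\Gamma(k-\frac12)}=\lim_{\mu\to1}\frac{U_kY_k^{eq}}{1-\mu}.\tag{C3}$$

Fatou's lemma applied to $B\ge0$ gives

$$\liminf\frac{Y_k^{dyn}}{1-\mu}\ge\int dx\int\frac{dv}{v^2}\,B^c .$$

Fatou's lemma applied to $D-B\ge0$, together with (18) and (C3), gives the opposite inequality for the upper limit. The limit therefore exists and equals the integral of $B^c$.

### Evaluation of the integral

The measure $dx\,dv/v^2$ is invariant under Brownian scaling, so we may set $t=1$. Using $dv/v^2=dh/2$ and the symmetry in $x$, we obtain

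$$\lim_{\mu\to1}\frac{Y_k^{dyn}}{1-\mu}=\int_0^\infty dx\int_0^\infty dh\,\big[e^{hx+h^2}\,\mathrm{erfc}(h+x/2)\big]^k .\tag{C4}$$

With $\xi=x/2$ and $z=h+\xi$, the bracket equals $e^{-\xi^2}e^{z^2}\mathrm{erfc}(z)$. Integrating over $0<\xi<z$ gives (25).

For $k=2$, we write each factor in the form (C2) and integrate over $h$ first:

$$c_2=\frac1\pi\int_0^\infty dx\int_0^\infty dy\int_0^\infty dy'\;\frac{e^{-[(x+y)^2+(x+y')^2]/4}}{y+y'} .$$

Put $q=x+y$ and $q'=x+y'$, and integrate over $0<x<\min(q,q')$. In polar coordinates the radial integral equals 2, and we are left with

$$c_2=\frac1{2\pi}\int_0^\infty\!\!\int_0^\infty e^{-(q^2+q'^2)/4}\ln\frac{q+q'}{|q-q'|}\,dq\,dq'=\frac2\pi\int_0^{\pi/4}\ln\cot\vartheta\;d\vartheta=\frac{2G}{\pi}.$$
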